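\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{Ent}(\mathbb{T}^d)}
\allowdisplaybreaks

\begin{document}
\title[Dean--Kawasaki equation with critical interactions]{Sharp well-posedness of the Dean--Kawasaki equation with singular interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dean--Kawasaki equation on $\T$, $d\ge2$, with correlated square-root noise, a singular interaction kernel $V$ and initial data of finite entropy. We prove pathwise uniqueness of renormalized kinetic solutions for every $V\in L^\infty_tL^{d,\infty}_x+L^2_tL^\infty_x$, with no condition on the divergence or the size of $V$. This class contains the whole Ladyzhenskaya--Prodi--Serrin range $d/p+2/p^*\le1$, endpoint included. Global strong well-posedness follows for $p>d$, and at the endpoint under a smallness or sign condition. The range is sharp. For each admissible noise we construct a divergence-free kernel, lying in every $L^{p^*}_tL^p_x$ with $d/p+2/p^*>1$, for which uniqueness in law fails.
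\end{abstract}
\maketitle

\section{Introduction}
In fluctuating hydrodynamics, the density of a large particle system and its fluctuations are described together by a conservative stochastic PDE. For the mean-field system
\[
\mathrm{d}X_i=\frac1N\sum_{j\ne i}V(t,X_i-X_j)\dd t+\sqrt2\dd B_i,\qquad i=1,\dots,N,
\]
this equation goes back to Dean \cite{Dea} and Kawasaki \cite{Kaw}. With space-time white noise, already the equation without interaction has only atomic solutions \cite{KLvR}. For spatially correlated noise and local coefficients, Fehrman and Gess \cite{FG} developed a theory of function-valued solutions which includes the square root. We consider the nonlocal equation
\begin{equation}\label{DK}
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\,V(t)*\rho)-\nabla\cdot(\sqrt\rho\circ\dot W^F)
\qquad\text{on }\T\times[0,T],\quad d\ge2 .
\end{equation}

Wang, Wu and Zhang \cite{WWZ} introduced two conditions on the kernel. The first is the Ladyzhenskaya--Prodi--Serrin (LPS) condition.
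\begin{description}
\item[Assumption (A1)] $V\in L^{p^*}_tL^p_x$ with $\frac dp+\frac2{p^*}\le1$ and $p>d$.
\item[Assumption (A2)] $\nabla\cdot V\in L^{q^*}_tL^q_x$ with $\frac d{2q}+\frac1{q^*}\le1$ and $q>\frac d2$.
\end{description}
They construct probabilistically weak solutions under (A1). Their proof of pathwise uniqueness, and hence of strong existence, needs (A2) as well, for reasons explained in \cite[Remark 4.3]{WWZ}. More recently Ji \cite{Ji} proved well-posedness for isotropic Coulomb kernels on $\mathbb T^2$, again using the divergence of the kernel. To our knowledge, uniqueness has remained open even for bounded measurable $V$.

We replace both conditions by a single scaling-critical one.
\begin{description}
\item[Assumption (A)] $V=V_0+V_1$ with $V_0\in L^\infty_tL^{d,\infty}_x$ and $V_1\in L^2_tL^\infty_x$.
\end{description}
Every kernel in $L^{p^*}_tL^p_x$ with $\frac dp+\frac2{p^*}\le1$ satisfies (A); see Section \ref{ss:ass}. Let $\Ent$ be the set of nonnegative functions of finite entropy, and let $W^F$ be any noise as in Section \ref{ss:ass}.

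\begin{theorem}[Uniqueness, cf.\ Theorem \ref{t:stab}]\label{T1}
Let $V$ satisfy (A). Let $\rho^1,\rho^2$ be renormalized kinetic solutions of \eqref{DK} driven by the same noise, with initial data $\hat\rho^1,\hat\rho^2\in\Ent$. If $\hat\rho^1=\hat\rho^2$, then
\[
\PP\Big(\sup_{t\le T}\|\rho^1(t)-\rho^2(t)\|_{L^1}=0\Big)=1 .
\]
If $d\ge3$, or if $V$ satisfies (A1), then for arbitrary $\hat\rho^1,\hat\rho^2\in\Ent$ and all $\lambda\ge2$,
\[
\PP\Big(\sup_{t\le T}\|\rho^1(t)-\rho^2(t)\|_{L^1}>\lambda\|\hat\rho^1-\hat\rho^2\|_{L^1}\Big)\le\frac C{\log\lambda}.
\]
Here $C$ depends on the solutions only through bounds on their masses and on $\E\int_0^T\|\nabla\sqrt{\rho^i}\|_{L^2}^2$.
\end{theorem}

\begin{theorem}[Existence, cf.\ Section \ref{s:ex}]\label{T2}
There is $c_d>0$ with the following property. Let $\hat\rho\in\Ent$ and $V=V_++V_-+V_1$, where $V_\pm\in L^\infty_tL^{d,\infty}_x$ and $V_1\in L^2_tL^\infty_x$. Suppose that $\nabla\cdot V_+$ is bounded below by a constant in the sense of distributions, and that
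\[
\|\hat\rho\|_{L^1}\|V_-\|_{L^\infty_tL^{d,\infty}_x}<c_d .
\]
Then \eqref{DK} has a unique probabilistically strong renormalized kinetic solution with initial datum $\hat\rho$. This applies to every $\hat\rho\in\Ent$ if $V$ satisfies (A1), or if $V\in C([0,T];L^d)$.
\end{theorem}

\begin{theorem}[Sharpness, cf.\ Section \ref{s:non}]\label{T3}
There are $\hat\rho\in\Ent$ and a divergence-free kernel $V$, belonging to $L^{p^*}_tL^p_x$ for all $p,p^*\in[1,\infty]$ with $\frac dp+\frac2{p^*}>1$, with the following property. On some stochastic basis, \eqref{DK} has two renormalized kinetic solutions with initial datum $\hat\rho$ which are driven by the same noise and have different laws.
\end{theorem}

Thus, for each fixed noise, \emph{pathwise uniqueness holds for all $V\in L^{p^*}_tL^p_x$ and all data of finite entropy if and only if $\frac dp+\frac2{p^*}\le1$.} The kernel of Theorem \ref{T3} satisfies (A2), so that condition does not help beyond this range.

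Some restriction is to be expected in Theorem \ref{T2}, since (A) allows Keller--Segel kernels, for which the deterministic equation can blow up. We do not claim that $c_d$ is optimal. In particular we do not recover the threshold $8\pi$ obtained in \cite{Ji} for the attractive Coulomb kernel.

\subsection{Applications}
Theorem \ref{T2} covers discontinuous interactions such as the bounded-confidence kernel $-x\1_{\{|x|\le r\}}$, whose divergence is a singular measure. It covers the logarithmic gas, with $V=\pm x/|x|^2$ near the origin and smooth elsewhere, in every dimension: for any mass in the repulsive case and for small mass in the attractive case. Theorem \ref{T1} applies to every measurable kernel with $|V(t,x)|\le C/|x|$, including the anisotropic planar kernels excluded in \cite{Ji}.

\subsection{Key argument and technical comments}
We compare two solutions $a,b$ through a convex function which equals $|a-b|$ outside the strip $|a-b|<\gamma(a+b)$, and we do not let the width $\gamma$ tend to zero. The dissipation in the strip then absorbs the difference of the drifts, without differentiating it. The price is a term $\gamma(v)^{-1}v^2|V*(a-b)|^2$, where $v=a+b$. The noise leaves an error $\gamma(v)v^{-3}|\nabla a||\nabla b|$, which is singular at the vacuum. For $\gamma(v)=\varepsilon v^2/(1+v)$, the Fisher information controls both terms. Taking $\varepsilon$ comparable to the current $L^1$ distance gives a Gronwall-type inequality.

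The endpoint in $d=2$ requires a wider, time-dependent strip and an Osgood argument.

The counterexample is a chain of infinitely many small clusters of mass. Each cluster pushes the next larger one aside, unless it has itself been pushed aside before. The chain has no first element, so two alternating patterns are possible.

\subsection{Comments on the literature}
The solution concept and the doubling of variables with cutoffs at zero and infinity come from \cite{FG,WWZ}. Keeping a regularization parameter positive and choosing it afterwards is Kuznetsov's method \cite{Kuz}; see \cite{CG} for parabolic equations. A quadratic cost for a change of drift is familiar from the Girsanov--Pinsker approach to McKean--Vlasov equations \cite{Lac,Han}, and Hardy-type control of interaction kernels from \cite{Kin}. Lemma \ref{l:cross} is a variant of the stochastic Gronwall lemma \cite{Sch}. The Osgood argument goes back to Yudovich \cite{Yud} and was applied to \eqref{DK} in \cite{Ji}. Weak solutions for Biot--Savart and Keller--Segel kernels were constructed in \cite{JSW}.

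For McKean--Vlasov equations without the noise $W^F$, critical Lorentz kernels are treated in \cite{RZZ}, which also proves non-uniqueness for SDEs with supercritical drifts. Non-uniqueness generated at infinitely small scales appears in other settings in \cite{Dep,CP}.

\subsection{Structure of the paper}
Section \ref{s:pre} fixes the setting. Sections \ref{s:ker} and \ref{s:ent} contain the estimates for the kernel and for a single solution. Sections \ref{s:uni}, \ref{s:ex} and \ref{s:non} prove Theorems \ref{T1}, \ref{T2} and \ref{T3}.

\section{Preliminaries}\label{s:pre}
\subsection{Notations}
The torus has volume one, $\|\cdot\|_r$ is the norm of $L^r(\T)$, and an unmarked integral of a function of $x$ is over $\T$. On $L^{d,\infty}$ we use the norm $\|U\|_{d,\infty}=\sup_E|E|^{1/d-1}\int_E|U|$. We put
\[
\Psi(\xi)=\xi\log\xi-\xi+1,\qquad \Ent=\Big\{f\ge0:\int\Psi(f)<\infty\Big\},\qquad I(f)=\|f\|_1+\|\nabla\sqrt f\|_2^2 .
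\]
We fix $\theta_n\in C_c^\infty(0,\infty)$ with $0\le\theta_n\uparrow1$, $\theta_n=1$ on $[1/n,n]$ and $|\theta_n'(\xi)|\le C/\xi$.

\subsection{Assumptions}\label{ss:ass}
Filtrations satisfy the usual conditions. The noise is that of \cite{WWZ}: $W^F=\sum_kf_k\beta^k$, with independent $d$-dimensional Brownian motions $\beta^k$ and $f_k\in C^1(\T)$. The functions
\[
F_1=\sum_kf_k^2,\qquad F_2=\sum_kf_k\nabla f_k,\qquad F_3=\sum_k|\nabla f_k|^2
\]
are continuous, and $\nabla\cdot F_2=\frac12\Delta F_1=0$. On the torus this forces $F_1$ to be constant and $F_2=0$.

Under (A) we fix a number $\kappa$ and $g\in L^1(0,T)$ with $\|V_0(t)\|_{d,\infty}\le\kappa$ and $\|V_1(t)\|_\infty^2\le g(t)$.

Suppose that (A1) holds with $p<\infty$. Put $\lambda(t)=R\|V(t)\|_p^{p/(p-d)}$ and $V_0=V\1_{\{|V|>\lambda\}}$. Then $\lambda\in L^2(0,T)$ and $\|V_0(t)\|_d^d\le R^{d-p}$. For $p=\infty$ take $V_0=0$. So (A1) implies (A) with $\kappa$ as small as we wish. The same is true for $V\in C([0,T];L^d)$, by truncation at a constant height. The endpoint space $L^\infty_tL^d_x$ is contained in $L^\infty_tL^{d,\infty}_x$.

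\subsection{Renormalized kinetic solutions}
For use in Section \ref{s:non} we allow $\mathcal F_0$-measurable data $\hat\rho\ge0$ with $\E\int\Psi(\hat\rho)<\infty$ and $\|\hat\rho\|_1\le m$, where $m$ is deterministic. Write $\chi=\1_{\{0<\xi<\rho\}}$ and $B=V*\rho$.

A kinetic measure is a random nonnegative Radon measure $q$ on $\T\times(0,\infty)\times[0,T]$ such that $t\mapsto\int_0^t\!\int\psi\dd q$ is predictable for every $\psi\in C_c^\infty(\T\times(0,\infty))$.

\begin{definition}\label{def}
A renormalized kinetic solution of \eqref{DK}, or simply a solution, is a nonnegative, predictable, continuous $L^1(\T)$-valued process $\rho$ with $\rho(0)=\hat\rho$ and $B\in L^2_{t,x}$ almost surely, for which there is a kinetic measure $q$ such that:
\begin{enumerate}
\item $\|\rho(t)\|_1=\|\hat\rho\|_1$ for all $t$, almost surely;
\item $\E\int_0^T\|\nabla\sqrt\rho\|_2^2<\infty$;
\item $q\ge\delta_0(\xi-\rho)|\nabla\rho|^2$ almost surely;
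\item $\liminf_{M\to\infty}\E\,q(\T\times[M,M+1]\times[0,T])=0$;
\item for every $\varphi\in C_c^\infty(\T\times(0,\infty))$, almost surely for all $t$,
\begin{align}
\iint\chi\varphi\dd\xi\dd x\,\Big|_0^t={}&-\int_0^t\!\!\int\Big(1+\frac{F_1}{8\rho}\Big)\nabla\rho\cdot(\nabla\varphi)(x,\rho)-\int_0^t\!\!\int\partial_\xi\varphi\dd q+\frac12\int_0^t\!\!\int F_3\rho\,(\partial_\xi\varphi)(x,\rho)\notag\\
&+\int_0^t\!\!\int\rho B\cdot\nabla[\varphi(x,\rho)]-\sum_k\int_0^t\Big(\int\varphi(x,\rho)\nabla(\sqrt\rho f_k)\Big)\cdot\mathrm d\beta^k .\label{kin}
\end{align}
\end{enumerate}
\end{definition}

This is \cite[Definition 2.2]{WWZ}, except that no particular bound is prescribed in (2) and the drift term is integrated by parts. Under (A), Lemma \ref{l:ker} shows that $B\in L^2_{t,x}$ is automatic and that the two forms of the drift term agree. We use the following special case of \cite[Theorem 1.2]{WWZ}.

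\begin{theorem}[\cite{WWZ}]\label{t:WWZ}
If $V\in L^2_tW^{1,\infty}_x$ and $\hat\rho\in\Ent$, then \eqref{DK} has a probabilistically strong solution.
\end{theorem}

\section{Estimates for the kernel term}\label{s:ker}
In this section time is fixed. Let $a,b\ge0$ have mass at most $m$, and put
\begin{equation}\label{not}
v=a+b,\qquad \D=1+g+\|\nabla\sqrt a\|_2^2+\|\nabla\sqrt b\|_2^2,\qquad Y=1+\|a\|_2^2+\|b\|_2^2 .
\end{equation}
We assume $\D<\infty$. Then $I(v)+I(1+v)\le C\D$. For a single solution we use this notation with $b=0$. Constants may depend on $d,m,\kappa,T$ and the noise, and on $p$ when (A1) is used.

\begin{lemma}\label{l:ker}
There is $C_*=C_*(d)$ such that, for all $f\ge0$ and $U\in L^{d,\infty}$,
\begin{equation}\label{k0}
\int f|U*f|^2\le C_*^2\|U\|_{d,\infty}^2\|f\|_1^2\,I(f).
\end{equation}
If $V$ satisfies (A) and $|h|\le v$, then the following hold.
\begin{enumerate}
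\item[(i)] $\int(1+v)|V*h|^2\le C\D\|h\|_1$.
\item[(ii)] If $d\ge3$, or if (A1) holds and $g\ge\|V\|_p^{2p/(p-d)}$, then $\int(1+v)|V*h|^2\le C\D\|h\|_1^2$.
\item[(iii)] $\int|\nabla a||V*a|+\|a\,V*a\|_{W^{1,1}}\le C\D$.
\item[(iv)] If $d=2$, then $Y\le C\D$, $\|V_0*a\|_6^2\le CY^{2/3}$ and $\int v^2|V*a|^2\le CY\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality gives
\begin{equation}\label{jen}
\int f|U*h|^2\le\|h\|_1^2\,\sup_y\int f(x)|U(x-y)|^2\dd x .
\end{equation}
This handles $V_1$ in (i) and (ii).

Let $d\ge3$. By H\"older's inequality in Lorentz spaces and the embedding $H^1\subset L^{2d/(d-2),2}$ \cite{ON,Pee}, the supremum in \eqref{jen} is at most $C\|U\|_{d,\infty}^2I(f)$. This gives \eqref{k0}, (i) and (ii).

Under (A1), the Gagliardo--Nirenberg and Young inequalities bound the same supremum for $U=V$ by
\[
\|V\|_p^2\|f\|_{p/(p-2)}\le C\|V\|_p^2\|f\|_1^{1-d/p}I(f)^{d/p}\le C\big(I(f)+g\|f\|_1\big).
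\]
This completes (ii).

Let $d=2$. We have $\|f\|_2^2\le C\|f\|_1I(f)$, so $Y\le C\D$. The weak Young inequality \cite{ON} gives $\|U*h\|_4\le C\|U\|_{2,\infty}\|h\|_{4/3}$ and $\|U*h\|_6\le C\|U\|_{2,\infty}\|h\|_{3/2}$. Hence
\[
\int f|U*h|^2\le C\|U\|_{2,\infty}^2\|f\|_2\|h\|_1\|h\|_2 ,
\]
which gives \eqref{k0} and (i). Next, $\|V_0*a\|_6^2\le C\|a\|_1^{2/3}\|a\|_2^{4/3}\le CY^{2/3}$, and the Gagliardo--Nirenberg inequality for $\sqrt v$ gives $\|v\|_3^3\le C\|v\|_2^2I(v)$. Therefore
\[
\int v^2|V_0*a|^2\le C(Y\D)^{2/3}Y^{2/3}\le CY\D .
\]
Also $\int v^2|V_1*a|^2\le CgY$. This proves (iv).

For (iii), we have $\int|\nabla a||V*a|\le2\|\nabla\sqrt a\|_2(\int a|V*a|^2)^{1/2}\le C\D$ by (i). The same bound for the kernel $|V(-\,\cdot)|$ controls
\[
\int a\,(|V|*|\nabla a|)=\int|\nabla a|\,(|V(-\,\cdot)|*a).
\]
So both terms in the Leibniz formula for $\nabla(a\,V*a)$ are integrable, and (iii) follows.
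\end{proof}

\section{Entropy estimate and $L^2$-norm estimates}\label{s:ent}
In this section $V$ satisfies (A) and $\rho$ is any solution.

\begin{lemma}\label{l:ito}
Let $S\in C[0,\infty)\cap C^\infty(0,\infty)$ satisfy $0\le\xi S''(\xi)\le C_S$. Put $\Sigma(\xi)=\int_0^\xi S''(\zeta)\sqrt\zeta\dd\zeta$. Almost surely, for all $t$,
\begin{equation}\label{ito}
\int S(\rho(t))+\int_0^t\!\!\int S''\dd q=\int S(\hat\rho)+\int_0^t\!\!\int_{\{\rho>0\}}\rho S''(\rho)\Big(\frac{F_3}2+\nabla\rho\cdot B\Big)+M^S_t ,
\end{equation}
where $M^S$ is a continuous martingale starting at $0$ with
\[
\mathrm d\langle M^S\rangle\le C\|\Sigma(\rho)\|_1^2\dd t\le CC_S^2\dd t .
\]
In particular, the choice $S=\Psi$ shows that $\int\xi^{-1}\dd q<\infty$ almost surely.
\end{lemma}

\begin{proof}
Suppose first that $S''\in C_c^\infty(0,\infty)$ and that $S=0$ near $0$. Test \eqref{kin} with $S'\zeta_M$, where $\zeta_M$ decreases smoothly from $1$ to $0$ on $[M,M+1]$ and $|\zeta_M'|\le2$. Let $M\to\infty$ along a sequence given by Definition \ref{def}(4).

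The two terms containing $\zeta_M'$ are bounded by constant multiples of $q(\T\times[M,M+1]\times[0,T])$ and $\int_0^T\!\int\rho\1_{\{\rho>M\}}$. They vanish in the limit. The drift term equals $-\int_0^t\!\int(S'\zeta_M)(\rho)\nabla\cdot(\rho B)$, and it converges by Lemma \ref{l:ker}(iii). The stochastic integrals converge in $L^2$ by dominated convergence, because
\begin{equation}\label{qv}
\sum_k\Big|\int h\,\nabla(\sqrt\rho f_k)\Big|^2\le C\int h^2\big(|\nabla\sqrt\rho|^2+\rho\big).
\end{equation}
Integration by parts now gives \eqref{ito} with
\[
M^S=-\sum_k\int_0^\cdot\Big(\int\Sigma(\rho)\nabla f_k\Big)\cdot\mathrm d\beta^k .
\]
The bound on $\langle M^S\rangle$ follows from $\Sigma\le2C_S\sqrt\xi$.

By conservation of mass, \eqref{ito} is unchanged when an affine function is added to $S$. For general $S$ we may thus assume $S(1)=S'(1)=0$, so that $0\le S\le C_S\Psi$. Apply \eqref{ito} to the functions $S_n$ with $S_n''=\theta_nS''$ and $S_n(1)=S_n'(1)=0$. Let $n\to\infty$, using monotone convergence on the left and dominated convergence on the right.
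\end{proof}

The next lemma is needed only for the endpoint in two dimensions.

\begin{lemma}\label{l:2d}
Let $d=2$, $Y(t)=1+\|\rho(t)\|_2^2$ and $t_j=2^{-j}T$. Put
\[
K=\sup\{Y(t)/Y(s):\ s\le t\le T,\ Y(s)<\infty\},\qquad \omega_j=\int_{t_{j+1}}^{t_j}Y\dd t .
\]
Then
\[
\E\log K+\E\sum_{j\ge0}\sqrt{\omega_j}\le C\Big(1+\E\int\Psi(\hat\rho)+\E\int_0^T\D\Big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. The bound on $K$.} Let $\psi\ge0$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $S_n''(\xi)=\psi(\xi/n)$ and $S_n(0)=S_n'(0)=0$. Put
\[
Y_n=1+\int S_n(\rho),\qquad \rho_n=\int_0^\rho\psi(\xi/n)^{1/2}\dd\xi .
\]
Then $\rho\,\psi(\rho/n)^{1/2}\le\rho_n\le2(\rho\wedge n)$ and $\|\rho_n\|_2^2\le8Y_n$.

In \eqref{ito}, the measure term dominates $\|\nabla\rho_n\|_2^2\dd t$. The drift integrand is at most $\frac12\|\nabla\rho_n\|_2^2+\frac12\|\rho_nB\|_2^2$. By Lemma \ref{l:ker}(iv) and the inequality $\|f\|_3\le C\|f\|_2^{2/3}\|f\|_{H^1}^{1/3}$,
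\[
\|\rho_nB\|_2^2\le CgY_n+C\|\rho_n\|_2^{4/3}\|\rho_n\|_{H^1}^{2/3}\D^{2/3}\le\|\nabla\rho_n\|_2^2+C\D Y_n .
\]
Moreover $\|\Sigma(\rho)\|_1^2\le C\|(\rho\wedge n)^{3/2}\|_1^2\le CY_n$. It\^o's formula therefore gives
\[
\mathrm d\log Y_n\le C\D\dd t+\mathrm dN^n,
\]
where $N^n$ is a martingale with $\langle N^n\rangle_T\le C$. Since $Y_n\uparrow1+\frac12\|\rho\|_2^2$, we get
\[
\log K\le\log2+C\int_0^T\D+2\liminf_n\sup_t|N^n_t| .
\]
Fatou's lemma bounds the expectation.

\textbf{Step 2. The bound on $\sum\sqrt{\omega_j}$.} Put $k_j=2^{j/2}$ and $m_j=\sup_{t\le t_j}\|(\rho(t)-k_j)_+\|_1$. Choose $S_j$ with $0\le\xi S_j''\le C\1_{[k_j/2,k_j]}$ and $(\xi-k_j)_+\le S_j\le(\xi-k_j/2)_+$. By \eqref{ito},
\[
\E m_j\le\E\int(\hat\rho-k_j/2)_++C\sqrt{t_j}+C\,\E\int_0^T\!\!\int\1_{\{k_j/2\le\rho\le k_j\}}|\nabla\rho||B| .
\]
The intervals $[k_j/2,k_j]$ have bounded overlap, and $\sum_j(\xi-k_j/2)_+\le C(1+\Psi(\xi))$. By Lemma \ref{l:ker}(iii), $\sum_j\E m_j$ obeys the bound claimed in the lemma.

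Now let $f=(\sqrt\rho-\sqrt{k_j})_+$. Then $\rho^2\le4k_j\rho+16f^4$. For $t\le t_j$ we have $\|f\|_4^4\le C\|f\|_2^2\|f\|_{H^1}^2\le Cm_j\D$. Hence $\omega_j\le Ct_jk_j+Cm_j\int_{t_{j+1}}^{t_j}\D$, and so
\[
\sqrt{\omega_j}\le C\Big(2^{-j/4}+m_j+\int_{t_{j+1}}^{t_j}\D\Big).
\]
Summing over $j$ finishes the proof.
\end{proof}

\section{Uniqueness of renormalized kinetic solutions}\label{s:uni}
Let $a$ and $b$ be solutions driven by the same noise, with kinetic measures $q^1,q^2$. Let their kernels $V$ and $V'$ satisfy (A) with the same $\kappa$ and $g$. We use \eqref{not} and write
\[
w=a-b,\qquad X(t)=\|w(t)\|_1,\qquad B^1=V*a,\qquad B^2=V'*b,\qquad e=(V-V')*b .
\]
Thus $B^1-B^2=V*w+e$.

\subsection{Comparison at a positive scale}
Call $\gamma\in C^\infty(0,\infty)$ \emph{admissible} if
\[
0<\gamma(v)\le v/8,\qquad 0\le v\gamma'\le2\gamma,\qquad 0\le v^2\gamma''\le2\gamma .
\]
The function $v^2/(\alpha+\alpha'v)$ with $\alpha>0$ and $\alpha'\ge16$ is admissible, and so is a sum of two such functions.

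Fix a smooth even convex function $\eta$ with $\eta(z)=|z|$ for $|z|\ge1$. Define
\[
H^\gamma(a,b)=\gamma(v)\,\eta\big(w/\gamma(v)\big),\qquad H^\gamma(0,0)=0 .
\]
We have $0\le\eta-|z|\le1$ and $0\le\eta-z\eta'\le1$. The second quantity is the derivative of $\gamma\eta(w/\gamma)$ with respect to $\gamma$. Hence
\begin{equation}\label{H}
|w|\le H^\gamma\le|w|+\gamma(v),\qquad H^{\tilde\gamma}-H^\gamma\le(\tilde\gamma(v)-\gamma(v))_+ .
\end{equation}

\begin{proposition}\label{p:comp}
For each admissible $\gamma$ there is a continuous martingale $M^\gamma$, with $\mathrm d\langle M^\gamma\rangle\le C\D\dd t$, such that almost surely, for all $s\le t$,
\begin{equation}\label{comp}
\int H^\gamma(a,b)\Big|_s^t\le C\int_s^tE^\gamma\dd r+M^\gamma_t-M^\gamma_s .
\end{equation}
Here $C$ does not depend on $\gamma$, and
\[
E^\gamma=\int_{\{v>0\}}\Big[\frac{\gamma(v)}{v^2}\big(|\nabla\sqrt a|^2+|\nabla\sqrt b|^2\big)+\frac{\gamma(v)}v+\gamma(v)\big(|B^1|^2+|B^2|^2\big)+\frac{v^2}{\gamma(v)}|B^1-B^2|^2\Big].
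\]
\end{proposition}

\begin{proof}
Write $H=H^\gamma$. For a function $G(a,b)$, let $D^2G(\cdot\,;\cdot)$ be its Hessian as a bilinear form, extended to pairs of vectors through the scalar product. Let $D^2G[\cdot]$ be the associated quadratic form. Put
\begin{align*}
\mathcal LG={}&-D^2G[\nabla a,\nabla b]-\frac{F_1}8G_{ab}\,(a^{-1/2}-b^{-1/2})^2\,\nabla a\cdot\nabla b\\
&+\frac{F_3}2D^2G[\sqrt a,\sqrt b]+D^2G\big(aB^1,bB^2;\nabla a,\nabla b\big).
\end{align*}

\textbf{Step 1. A pointwise bound.} With $z=w/\gamma$, direct differentiation gives
\[
D^2H[\alpha_1,\alpha_2]=\frac{\eta''(z)}\gamma\big|\alpha_1-\alpha_2-z\gamma'(\alpha_1+\alpha_2)\big|^2+\gamma''\,(\eta-z\eta')\,|\alpha_1+\alpha_2|^2 .
\]
So $D^2H\ge0$, and $D^2H$ vanishes outside the strip $|w|<\gamma(v)$. In the strip, $\frac7{16}v\le a,b\le\frac9{16}v$, the entries of $D^2H$ are bounded by $C/\gamma$, and
\begin{equation}\label{hess}
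D^2H[\alpha_1,\alpha_2]\le\frac C\gamma|\alpha_1-\alpha_2|^2+\frac{C\gamma}{v^2}\big(|\alpha_1|^2+|\alpha_2|^2\big).
\end{equation}

We estimate the terms of $\mathcal LH$ in the strip. There $|a^{-1/2}-b^{-1/2}|\le C\gamma v^{-3/2}$. So the second term is at most
\[
C\gamma v^{-3}|\nabla a||\nabla b|\le C\gamma v^{-2}\big(|\nabla\sqrt a|^2+|\nabla\sqrt b|^2\big).
\]
Since $|\sqrt a-\sqrt b|^2\le\gamma^2/v$, the third term is at most $C\gamma/v$ by \eqref{hess}. Since $D^2H\ge0$, the first and fourth terms add up to at most $\frac14D^2H[aB^1,bB^2]$. We bound this by \eqref{hess}, using $aB^1-bB^2=a(B^1-B^2)+wB^2$. Altogether, $\mathcal LH$ is at most $C$ times the integrand of $E^\gamma$.

\textbf{Step 2. Cutoffs.} Put $\Lambda=\frac12(a+b-H)$. This function is concave and equals $a\wedge b$ outside the strip. Define
\[
\Lambda^n(a,b)=\int_0^a\!\!\int_0^b\theta_n(\xi)\theta_n(\zeta)\Lambda_{ab}(\xi,\zeta)\dd\zeta\dd\xi .
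\]
For fixed $a$, the section of the strip lies in $[\frac79a,\frac97a]$ and has length at most $C\gamma(a)$. On this section $\gamma(v)$ is comparable to $\gamma(a)$. Hence
\[
\int_0^\infty|D^2\Lambda|(a,\zeta)\dd\zeta\le C .
\]
It follows that $|\Lambda^n|\le Ca$ and $\Lambda^n\to\Lambda$. Also $|\Lambda^n_a|\le C$, and $\Lambda^n_a\to\Lambda_a$ where $a>0$. The function $\Lambda^n_a$ is supported in a compact range of $a$ in $(0,\infty)$.

We have $\Lambda^n_{ab}=\theta_n(a)\theta_n(b)\Lambda_{ab}$. An integration by parts in $\zeta$ gives $\Lambda^n_{aa}=\theta_n(a)\theta_n(b)\Lambda_{aa}+r_n$, where
\[
r_n=\theta_n'(a)\int_0^b\theta_n(\zeta)\Lambda_{ab}(a,\zeta)\dd\zeta-\theta_n(a)\int_0^b\theta_n'(\zeta)\Lambda_{aa}(a,\zeta)\dd\zeta .
\]
Consequently
\begin{equation}\label{rn}
|r_n|\le\varpi_n(a):=\frac Ca\1_{\{a\notin[2/n,\,n/2]\}},\qquad \Lambda^n_{aa}\le\varpi_n(a).
\end{equation}
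The same statements hold with $a$ and $b$ exchanged.

\textbf{Step 3. Doubling of variables.} Let $j_\delta$ be a standard mollifier on $\T$, and put
\[
Z=\iint j_\delta(x-y)\Lambda^n(a(x),b(y))\dd x\dd y .
\]
This is the pairing of the product of the two kinetic functions with $j_\delta(x-y)\Lambda^n_{ab}(\xi,\zeta)$, a smooth function of compact support. For a test function of product form, \eqref{kin} and It\^o's product rule give the differential of the pairing. Sums of products approximate our test function in $C^1$, with supports in a fixed compact set, so the formula extends to it.

We integrate by parts to move $\nabla_xj_\delta=-\nabla_yj_\delta$ onto the other solution. The equation for $a$ then contributes to $\mathrm dZ$ the terms
\begin{gather*}
\iint j_\delta\Big[-\Big(1+\frac{F_1}{8a}\Big)\Lambda^n_{ab}\nabla a\cdot\nabla b+\frac{F_3(x)}2\,a\Lambda^n_{aa}+aB^1\cdot\big(\Lambda^n_{aa}\nabla a+\Lambda^n_{ab}\nabla b\big)\Big]\dd t\\
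-\iint j_\delta\,\Lambda^n_{aa}(\xi,b(y))\dd y\dd q^1-\sum_k\Big(\iint j_\delta\,\Lambda^n_a\nabla(\sqrt af_k)(x)\Big)\cdot\mathrm d\beta^k .
\end{gather*}
Here $a$ and $B^1$ are evaluated at $x$, and $b$ at $y$. The equation for $b$ contributes the symmetric terms. The covariation is
\[
\sum_k\iint j_\delta\,\Lambda^n_{ab}\,\nabla(\sqrt af_k)(x)\cdot\nabla(\sqrt bf_k)(y)\dd t .
\]

By Definition \ref{def}(3) and \eqref{rn}, the $q^1$ term is bounded below by
\[
-\iint j_\delta\,\Lambda^n_{aa}|\nabla a|^2\dd t-\int\varpi_n\dd q^1 .
\]
We treat $q^2$ in the same way. On the support of the coefficients, $\nabla a$, $\nabla b$, $aB^1$ and $bB^2$ are square integrable. So we may let $\delta\to0$, by continuity of translations. Because $F_2=0$, the covariation becomes
\[
\int\Lambda^n_{ab}\Big(\frac{F_1}{4\sqrt{ab}}\nabla a\cdot\nabla b+F_3\sqrt{ab}\Big)\dd t .
\]
Collecting the terms, we obtain
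\begin{equation}\label{Ln}
\int\Lambda^n(a,b)\Big|_s^t\ge\int_s^t\!\!\int\mathcal L\Lambda^n-\sum_{i=1}^2\int\varpi_n\dd q^i+M^n_t-M^n_s ,
\end{equation}
where $\mathrm dM^n=-\sum_k\big(\int\Lambda^n_a\nabla(\sqrt af_k)+\Lambda^n_b\nabla(\sqrt bf_k)\big)\cdot\mathrm d\beta^k$.

\textbf{Step 4. Removing the cutoffs.} By Step 2, $\mathcal L\Lambda^n$ differs from $-\frac12\theta_n(a)\theta_n(b)\mathcal LH$ by at most
\[
\1_{\{a>0\}}\varpi_n(a)\big(|\nabla a|^2+Ca+a|B^1||\nabla a|\big)
\]
plus the same expression in $b$. The space-time integrals of these errors tend to zero by dominated convergence and Lemma \ref{l:ker}(iii). So does $\int\varpi_n\dd q^i$, by Lemma \ref{l:ito}. By \eqref{qv}, the martingales $-2M^n$ converge in $L^2$ to a martingale $M^\gamma$ with the stated bound.

Multiply \eqref{Ln} by $-2$, apply Step 1, and let $n\to\infty$ along a subsequence. Conservation of mass gives $-2\int\Lambda|_s^t=\int H|_s^t$, and \eqref{comp} follows.
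\end{proof}

\subsection{A crossing lemma}
\begin{lemma}\label{l:cross}
Let $X\ge0$ be continuous and adapted. Let $A$ be adapted, nondecreasing and left-continuous, with $A(0)=0$. Let $\tau\le T$ be a stopping time, $u_k=12^ku_0>0$, and $c_k\in(0,1]$. Suppose that for each $k<n$ there is a continuous martingale $M^k$ such that, almost surely,
\begin{equation}\label{cr}
X(t)\le X(s)+u_k\Big(1+\frac{A(t)-A(s)}{c_k}\Big)+M^k_t-M^k_s
\end{equation}
whenever $s\le t\le\tau$ and $\sup_{[s,t]}X\le u_{k+1}$. Then, for every $R>0$,
\[
\PP\Big(X(0)\le u_0,\ \sup_{[0,\tau]}X\ge u_n,\ A(\tau)\le R\Big)\le\exp\Big(R-\frac12\sum_{k<n}c_k\Big).
\]
\end{lemma}

\begin{proof}
Let $\sigma_k=\tau\wedge\inf\{t:X(t)\ge u_k\}$, and define
\[
E_k=\big\{X(\sigma_k)\le u_k,\ X(\sigma_{k+1})\ge u_{k+1},\ A(\sigma_{k+1})-A(\sigma_k)\le c_k\big\}\in\mathcal F_{\sigma_{k+1}} .
\]
Put $\vartheta=\sigma_{k+1}\wedge\inf\{t\ge\sigma_k:A(t)-A(\sigma_k)>c_k\}$. Left-continuity gives $A(\vartheta)-A(\sigma_k)\le c_k$. By \eqref{cr} and optional stopping, $\E[X(\vartheta)\mid\mathcal F_{\sigma_k}]\le3u_k$ on $\{X(\sigma_k)\le u_k\}$. On $E_k$ we have $\vartheta=\sigma_{k+1}$. Hence $\PP(E_k\mid\mathcal F_{\sigma_k})\le\frac14$, and
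\[
\E\exp\Big(\sum_kc_k\1_{E_k}\Big)\le\prod_k\Big(1+\frac{e^{c_k}-1}4\Big)\le\exp\Big(\frac12\sum_kc_k\Big).
\]
On the event in the statement, $R\ge\sum_kc_k(1-\1_{E_k})$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Stability}
\begin{theorem}\label{t:stab}
\begin{enumerate}
\item[(i)] Let $V=V'$, and suppose that $d\ge3$ or that (A1) holds, with $g$ as in Lemma \ref{l:ker}(ii). For all $u_0>0$ and $\lambda\ge2$,
\[
\PP\Big(X(0)\le u_0,\ \sup_{[0,T]}X>\lambda u_0\Big)\le\frac{C}{\log\lambda}\,\Big(1+\E\int_0^T\D\Big).
\]
\item[(ii)] Let $d\ge2$, and let $(a_i,b_i)$ be a sequence of pairs as above, with common $m,\kappa,g$. Suppose that the expected initial entropies and $\E\int_0^T\D_i$ are bounded. If $X_i(0)\to0$ and $\int_0^T\!\int(1+v_i)|e_i|^2\to0$ in probability, then $\sup_{[0,T]}X_i\to0$ in probability.
\end{enumerate}
\end{theorem}

Theorem \ref{T1} follows from (i), and from (ii) applied to a constant sequence.

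\begin{proof}
We verify \eqref{cr} at a level $u=u_k\ge u_0$. Put $\varepsilon=u/(32(1+m))$ and $\mathcal E=u_0^{-2}\int(1+v)|e|^2$. All bounds on $E^\gamma$ below are taken at times when $X\le12u$.

\textbf{Step 1. The case $d\ge3$, or (A1).} Let $u\le2m$ or $u\le1$, and take
\[
\gamma(v)=\frac{\varepsilon v^2}{1+v}.
\]
This is admissible, and $\int\gamma(v)\le u/16$. We have $\gamma\le\varepsilon(v\wedge v^2)$ and $v^2/\gamma=(1+v)/\varepsilon$. By Lemma \ref{l:ker}(i) and (ii),
\[
E^\gamma\le C\varepsilon\D+\frac C\varepsilon\big(\D X^2+u_0^2\mathcal E\big)\le Cu(\D+\mathcal E).
\]
By \eqref{H} and \eqref{comp}, the inequality \eqref{cr} holds with
\[
\tau=T,\qquad c_k=1,\qquad A(t)=C\int_0^t(\D+\mathcal E).
\]

To prove (i), we may assume $\lambda\ge12$. We may also assume $\lambda u_0\le2m$, because $X\le2m$. Take $n=\lfloor\log_{12}\lambda\rfloor$ and $R=n/4$ in Lemma \ref{l:cross}. Here $\mathcal E=0$, and the probability in (i) is at most $e^{-n/4}+4\E A(T)/n$. This proves (i).

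\textbf{Step 2. The case $d=2$.} Let $u\le1$. Define $K$ and $\omega_j$ as in Lemma \ref{l:2d}, now with $Y$ from \eqref{not}. They satisfy the same bounds, by that lemma applied to $a$ and to $b$.

Fix $R_0\ge1$. Let $\Upsilon_j$ be the least power of $2$ which is at least $R_0\,\omega_{j+1}/(t_{j+1}-t_{j+2})$. It is $\mathcal F_{t_{j+1}}$-measurable, and $\Upsilon_j\ge1$. Put $\Upsilon(t)=\Upsilon_j$ on $[t_{j+1},t_j)$, and define
\[
y_j=\sqrt{t_j\Upsilon_j}\le\sqrt{8R_0\,\omega_{j+1}},\qquad \tau=T\wedge\inf\{t\in(0,T):Y(t)>\Upsilon(t)\}.
\]
Then $\tau$ is a stopping time, and $\tau=T$ on $\{K\le R_0\}$.

On $[t_{j+1},t_j)$ we use the admissible function
\[
\gamma_j(v)=\frac{\varepsilon v^2}{1+v}+\frac{\mu_jv^2}{1+16\mu_jv},\qquad \mu_j=\frac{u\,t_j}{8y_j(1+y_j)} .
\]
It is $\mathcal F_{t_{j+1}}$-measurable and takes countably many values. So \eqref{comp} applies on each of these intervals. The martingale increments combine into one $L^2$ martingale, because the bound on $\mathrm d\langle M^\gamma\rangle$ is uniform in $\gamma$.

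At times in $[t_{j+1},t_j)$ before $\tau$,
\begin{equation}\label{mu}
\mu_j\int v^2\le2\mu_jY\le2\mu_j\Upsilon_j\le\tfrac u4\,(1\wedge y_j).
\end{equation}
Hence $\int\gamma_j(v)\le u$ at such times. By \eqref{H}, the change from $\gamma_{j+1}$ to $\gamma_j$ at a time $t_{j+1}<\tau$ increases $\int H^\gamma$ by at most $uy_j$.

We now bound $E^{\gamma_j}$. We have $\gamma_j\le\varepsilon(v\wedge v^2)+\mu_jv^2$. By \eqref{mu} and Lemma \ref{l:ker}(i) and (iv), the first three terms of $E^{\gamma_j}$ are at most $Cu\D$. For the last term we use
\begin{equation}\label{min}
\frac{v^2}{\gamma_j(v)}\le\min\Big\{\frac{1+v}\varepsilon,\ \frac1{\mu_j}+16v\Big\}.
\end{equation}
Split $V_0=V^\flat+V^\natural+V^\sharp$ according to whether $|V_0|$ lies in
\[
[0,\Upsilon_j^{1/2}],\qquad (\Upsilon_j^{1/2},\Upsilon_j^{1/2}/u],\qquad\text{or}\qquad(\Upsilon_j^{1/2}/u,\infty).
\]
The layer-cake formula gives $\|V^\natural\|_2^2\le C\log(e/u)$ and $\|V^\sharp\|_1\le Cu\Upsilon_j^{-1/2}$.

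By the first bound in \eqref{min}, the field $(V_1+V^\flat)*w+e$ contributes at most $Cu(g+\Upsilon_j+\mathcal E)$. For $U=V^\natural+V^\sharp$ we use the second bound. Lemma \ref{l:ker}(i) gives $\int v|U*w|^2\le C\D X\le Cu\D$, and
\[
\|U*w\|_2^2\le2\|V^\natural\|_2^2X^2+2\|V^\sharp\|_1^2\|w\|_2^2\le Cu^2\log(e/u).
\]
Put $\Theta(t)=y_j(1+y_j)/t_j$ on $[t_{j+1},t_j)$. Then $\Upsilon_j\le\Theta$ and $1/\mu_j=8\Theta/u$. We conclude that
\[
E^{\gamma_j}\le Cu\log(e/u)\,(\D+\Theta+\mathcal E).
\]
Therefore \eqref{cr} holds with
\[
c_k=\frac1{\log(e/u_k)},\qquad A(t)=C\int_0^t(\D+\Theta+\mathcal E)+\sum_{j:\,t_{j+1}<t}y_j .
\]
We obtain it first for $s>0$, and then for $s=0$ by continuity. Note that $\int_0^T\Theta\le\sum_jy_j+(\sum_jy_j)^2$, and that $\E\sum_jy_j$ is controlled by Lemma \ref{l:2d}.

\textbf{Step 3. Proof of (ii).} Choose numbers $u_0=u_0(i)\to0$ so slowly that, with probability tending to one, $X_i(0)\le u_0$ and $\int_0^T\mathcal E_i\le1$. For fixed $R_0$, the random variables $A_i(T)$ are then tight.

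Fix $\delta\in(0,1)$, and let $n=n(i)$ be the largest integer with $u_n\le\delta$. In both cases $\sum_{k<n}c_k\to\infty$ as $i\to\infty$; for $d=2$ this is the divergence of the harmonic series. Lemma \ref{l:cross} gives
\[
\limsup_i\PP\Big(\sup_{[0,T]}X_i>\delta\Big)\le\sup_i\PP(A_i(T)>R)+\sup_i\PP(K_i>R_0).
\]
The last term is absent when $d\ge3$. Let $R\to\infty$, and then $R_0\to\infty$.
\end{proof}

\section{Existence of renormalized kinetic solutions}\label{s:ex}
We first show that limits of solutions are solutions. Write $\beta=(\beta^k)_k$.

\begin{lemma}\label{l:lim}
Let $\rho_n$ be solutions with kernels $V_n$ and initial datum $\hat\rho\in\Ent$, and suppose that $\sup_n\E\int\xi^{-1}\dd q_n<\infty$. Assume that $V_n\to V$ in $L^2_{t,x}$, or that $d=2$ and $V_n\to V$ in $L^2_{t,x}+L^4_tL^{4/3}_x$. If $(\rho_n,\beta)$ converges in law to $(\rho,\beta)$ in $C([0,T];L^1)\times C([0,T];\mathbb R^d)^{\mathbb N}$, then $\rho$ is a solution with kernel $V$.
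\end{lemma}

\begin{proof}
The measures $\nu_n=\xi^{-1}q_n$ are tight as random finite measures on the compact space $\T\times[0,\infty]\times[0,T]$. By Skorokhod's theorem we may assume, along a subsequence, that $(\rho_n,\beta_n,\nu_n)\to(\rho,\beta,\nu)$ almost surely. Since increments of $\beta_n$ are independent of the past, the $\beta^k$ are Brownian motions in the augmented filtration of $(\rho,\beta)$. Let $q=\xi\nu$ on $\{0<\xi<\infty\}$.

The total mass of $\nu_n$ dominates $4\int_0^T\|\nabla\sqrt{\rho_n}\|_2^2$. Hence $\nabla\sqrt{\rho_n}\rightharpoonup\nabla\sqrt\rho$ in $L^2_{t,x}$ almost surely. Properties (2) and (3) of Definition \ref{def} follow by lower semicontinuity, and (1) is clear. Property (4) follows from $\E\int\xi^{-1}\dd q<\infty$, because $\sum_M1/M$ diverges.

By Young's inequality, $V_n*\rho_n\to V*\rho$ in $L^2_{t,x}$ almost surely. For $d=2$ we use here that $\rho_n\to\rho$ in $L^4_tL^{4/3}_x$, which follows from $\|f\|_{4/3}^4\le\|f\|_1^2\|f\|_2^2$. So all Lebesgue integrals in \eqref{kin} converge, as each contains at most one weakly convergent factor.

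Put $\Phi(x,\xi)=\int_0^\xi\varphi(x,\zeta)(2\sqrt\zeta)^{-1}\dd\zeta$. The stochastic integrand equals
\[
\int\big[(\sqrt\xi\,\varphi-\Phi)\nabla f_k-f_k\nabla_x\Phi\big](x,\rho_n)\dd x ,
\]
and it converges almost surely in $L^2(0,T;\ell^2)$. Hence the stochastic integrals converge in probability \cite[Lemma 2.1]{DGT}. The measure term converges for $t=T$ and for all but countably many other $t$. By right-continuity, \eqref{kin} holds for all $t$.

Finally, let $\psi\in C_c^\infty(\T\times(0,\infty))$. Let $\varphi_M$ be $\int_0^\xi\psi(x,\zeta)\dd\zeta$, cut off smoothly on $[M,2M]$. Since $\int\xi^{-1}\dd q<\infty$,
\[
\int_0^t\!\!\int\partial_\xi\varphi_M\dd q\to\int_0^t\!\!\int\psi\dd q\qquad\text{uniformly in }t .
\]
By \eqref{kin}, the limit is a continuous adapted functional of $(\rho,\beta)$. So $q$ is a kinetic measure and is determined by $(\rho,\beta)$. In particular, the conclusion holds on any space carrying a pair with this law.
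\end{proof}

The same proof applies to the joint limit of two sequences driven by the same noise.

\begin{proof}[Proof of Theorem \ref{T2}]
Put $c_d=2/C_*$, $m=\|\hat\rho\|_1$ and $\kappa_-=\|V_-\|_{L^\infty_tL^{d,\infty}_x}$. Let $V_n=V*j_{1/n}$, and let $\rho_n$ be the strong solution with kernel $V_n$ given by Theorem \ref{t:WWZ}. Mollification preserves all the assumed bounds on the three parts of $V$.

\textbf{Step 1. The entropy estimate.} We use \eqref{ito} with $S=\Psi$. If $\nabla\cdot V_+\ge-L$, the part $V_+$ contributes at most $Lm^2$ to $\int\nabla\rho_n\cdot V_n*\rho_n$. By \eqref{k0}, the other two parts contribute at most
\[
2C_*\kappa_-m\,I(\rho_n)+2m^{3/2}g^{1/2}\|\nabla\sqrt{\rho_n}\|_2 .
\]
The measure term dominates $4\int_0^t\|\nabla\sqrt{\rho_n}\|_2^2$, and $2C_*\kappa_-m<4$. So these terms can be absorbed, and
\begin{equation}\label{unif}
\sup_n\E\Big[\sup_{t\le T}\int\Psi(\rho_n(t))+\int\xi^{-1}\dd q_n+\int_0^T\|\nabla\sqrt{\rho_n}\|_2^2\Big]<\infty .
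\end{equation}

\textbf{Step 2. The Cauchy property.} Let $a=\rho_n$ and $b=\rho_{n'}$. For $k\ge2$ write $b=b\wedge k+(b-k)_+$. We apply Young's inequality to the first part and Lemma \ref{l:ker}(i) to the second. This gives
\[
\int_0^T\!\!\int(1+v)|e|^2\le Ck^2\|V_n-V_{n'}\|_{L^2_tL^1_x}^2+\frac C{\log k}\Big(1+\sup_t\int\Psi(b(t))\Big)\int_0^T\D .
\]
Let $n,n'\to\infty$, and then $k\to\infty$. By \eqref{unif}, the left side tends to zero in probability. By Theorem \ref{t:stab}(ii), $(\rho_n)$ is Cauchy in probability in $C([0,T];L^1)$.

\textbf{Step 3. Conclusion.} The limit $\rho$ is adapted to the filtration of the noise. The kernels $V_n$ converge as required in Lemma \ref{l:lim}, so $\rho$ is a solution. It is unique by Theorem \ref{T1}. The last assertion follows from the decompositions in Section \ref{ss:ass}.
\end{proof}

\section{Non-uniqueness for supercritical kernels}\label{s:non}
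The following lemma says that, over short times, mass is carried by the drift up to a small error.

\begin{lemma}\label{l:trap}
Let $V\in L^\infty_tW^{1,\infty}_x$ be divergence-free, and let $\rho$ be a solution with mass at most $1$. Let $\ell,\delta\in(0,1]$ and $t_*\le T\wedge\delta^4\ell^2$. Let $\varphi:[0,t_*]\times\T\to[0,1]$ be deterministic, Lipschitz in $t$ and smooth in $x$, with $\ell|\nabla\varphi|+\ell^2|\Delta\varphi|\le C_0$. Outside an event of probability at most $C\delta^2$, for all $t\le t_*$,
\[
\int\varphi(t)\rho(t)\ge\int\varphi(0)\hat\rho-\int_0^t\big\|(\partial_s\varphi+B\cdot\nabla\varphi)_-\big\|_\infty\dd s-C\delta .
\]
The constant $C$ depends only on $C_0$, $d$ and the noise.
\end{lemma}

\begin{proof}
Put $\psi=1-\varphi$. Let $S$ be smooth and convex, with $S=0$ on $[0,\delta^2]$, $S'=1$ on $[2\delta^2,\infty)$ and $\xi S''\le C$. Then $\xi-2\delta^2\le S\le\xi$.

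Test \eqref{kin} with $\psi S'\theta_n$, using the product rule for the dependence on $t$. We may let $n\to\infty$ because $\int\xi^{-1}\dd q<\infty$. The measure term has a favorable sign, and $\nabla\cdot B=0$. Therefore
\[
\int\psi S(\rho)\Big|_0^t\le\int_0^t\!\!\int S(\rho)(\partial_s\psi+B\cdot\nabla\psi)+\int_0^t\!\!\int\Big(S+\frac{F_1}8\tilde S\Big)(\rho)\,\Delta\psi+Ct+M_t ,
\]
where $\tilde S(\xi)=\int_0^\xi S'(\zeta)\zeta^{-1}\dd\zeta\le\xi/\delta^2$. The second and third terms on the right are at most $C\delta^2$.

Put $\Phi(\xi)=\int_0^\xi S'(\zeta)(2\sqrt\zeta)^{-1}\dd\zeta\le\sqrt\xi$. The $k$-th integrand of $M$ is
\[
\int\Phi(\rho)f_k\nabla\psi+\psi\big(\Phi(\rho)-S'(\rho)\sqrt\rho\big)\nabla f_k .
\]
So $\langle M\rangle_{t_*}\le Ct_*\ell^{-2}\le C\delta^4$, and $\PP(\sup_{t\le t_*}|M_t|>\delta)\le C\delta^2$. Conservation of mass turns the resulting upper bound on $\int\psi\rho$ into the claim.
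\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathbb B(x,r)$ denote the closed ball, and write $\rho(t)(E)=\int_E\rho(t)$. The integer $n_0$ is taken large, and constants do not depend on it.

\textbf{Step 1. The datum and the kernel.} Set
\begin{gather*}
x_n=4^{-n}e_1,\qquad m_n=4^{-n},\qquad r_n=4^{-n}/100,\qquad \ell_n=4^{-n^2},\qquad L_n=20\ell_{n-1},\\
\delta_n=n^{-n},\qquad t_n=\ell_n^2n^{-5n},\qquad J_n=(t_{n+1},t_n],\qquad c_n=\frac{L_n}{m_{n+1}|J_n|},\qquad z_n=x_n-x_{n+1}.
\end{gather*}
For $n\ge n_0$ we have $t_{n-1}\le T\wedge\delta_n^4\ell_n^2$.

Let $\hat\rho$ consist, for each $n\ge n_0$, of mass $m_n$ spread uniformly on $\mathbb B(x_n,\ell_n)$. We call this part cluster $n$. Since $\sum n^24^{-n}<\infty$, we have $\hat\rho\in\Ent$.

Let $\mathsf e_n=e_1$ for even $n$, and $\mathsf e_n=e_2$ for odd $n$. Let $Q_n$ be the box centered at $0$ with half-length $2L_n$ in the direction $\mathsf e_n$ and half-width $6\ell_n$ in all other directions. Let $\phi_n$ be a product cutoff, equal to $1$ on $Q_n$ and supported in $2Q_n$, with $|\nabla\phi_n|\le C/\ell_n$. Put $\Omega_n=(x\cdot\mathsf e_{n+1})\phi_n$ and
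\[
U_n=(\partial_{\mathsf e_{n+1}}\Omega_n)\,\mathsf e_n-(\partial_{\mathsf e_n}\Omega_n)\,\mathsf e_{n+1}.
\]
Then $U_n$ is smooth and divergence-free, $|U_n|\le C$, and $U_n=\mathsf e_n$ on $Q_n$. It is supported in $2Q_n\subset\mathbb B(0,r_n)$. Define
\[
V(t,x)=c_nU_n(x-z_n)\quad\text{for }t\in J_n,\ n\ge n_0,\qquad V(t)=0\quad\text{for }t>t_{n_0}.
\]
We have $L_n=\ell_n^{1+o(1)}$, $m_n=\ell_n^{o(1)}$ and $|J_n|=\ell_n^{2+o(1)}$. Therefore
\[
\|V\|_{L^{p^*}(J_n;L^p)}\le\ell_n^{\,d/p+2/p^*-1+o(1)} .
\]
This is summable whenever $d/p+2/p^*>1$. In particular $V\in L^2_{t,x}$.

Put $D_n=\sum_{j\ge n}c_j|J_j|$. Then $D_n\le C4^n\ell_{n-1}$ and $\int_0^{t_n}\|V\|_\infty\le CD_n$.

For $N>n_0$, let $\rho^N$ be the strong solution with initial datum $\hat\rho$ and kernel $V\1_{\{t>t_{N+1}\}}$, given by Theorem \ref{t:WWZ}. Let $B^N$ be its drift. Since $B^N$ is divergence-free, \eqref{ito} shows that the bound \eqref{unif} holds uniformly in $N$.

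In Steps 2 and 3 we apply Lemma \ref{l:trap} to four deterministic functions for each $n$, with $\ell=\ell_n$, $\delta=\delta_n$ and $t_*=t_{n-1}$. We discard all the exceptional events. Their total probability is at most $C\sum_{n\ge n_0}\delta_n^2\le\frac14$.

\textbf{Step 2. Coarse location of the mass.} Consider the three points
\[
x_{n+1},\qquad x_{n+1}-z_n=-\tfrac12x_n,\qquad x_{n-1}-z_n=\tfrac{13}4x_n .
\]
The balls of radius $4r_n$ around them have initial masses $m_{n+1}$, $0$ and $0$. For each point, apply Lemma \ref{l:trap} to a time-independent $\varphi$ which vanishes on the ball of radius $2r_n$ and equals $1$ outside the ball of radius $4r_n$. By conservation of mass, for $t\le t_n$,
\begin{equation}\label{coarse}
\rho^N(t)\big(\mathbb B(x_{n+1},2r_n)\big)\le m_{n+1}+\nu_n,\qquad \rho^N(t)\big(\mathbb B(x_{n\pm1}-z_n,2r_n)\big)\le\nu_n .
\end{equation}
Here $\nu_n=C(4^nD_n+\delta_n)$, which decays faster than any exponential. The second bound and the support of $U_n$ give
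\begin{equation}\label{quiet}
|B^N(t,x)|\le Cc_n\nu_n\qquad\text{for }t\in J_n,\ x\in\mathbb B(x_{n\pm1},r_n).
\end{equation}

\textbf{Step 3. The chain reaction.} For $n_0\le n\le N+1$, put $\iota_n=1$ if $N-n$ is even, and $\iota_n=0$ otherwise. Let the path $y_n(t)$ start at $x_n$, move with velocity $\iota_nL_n\mathsf e_n/|J_n|=\iota_nc_nm_{n+1}\mathsf e_n$ during $J_n$, and be at rest at all other times. We claim that
\begin{equation}\label{chain}
\rho^N(t)\big(\mathbb B(y_n(t),3\ell_n)\big)\ge m_n-C\delta_n\qquad\text{for }t\le t_{n-1}.
\end{equation}

Define a deterministic function $h_n$ as follows. On $J_j$ with $n_0\le j\le N$, let $h_n=Cc_j$ if $j\ge n+2$, and $h_n=Cc_j\nu_j$ if $|j-n|\le1$. At all other times let $h_n=0$. For large $n_0$,
\[
\int_0^{t_{n-1}}h_n\le CD_{n+2}+C\sum_{|j-n|\le1}4^jL_j\nu_j\le\ell_n .
\]
Indeed, $D_{n+2}\le C4^{-n}\ell_n$, while $4^jL_j/\ell_n$ grows only exponentially for $|j-n|\le1$.

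Let $\theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The fourth test function is
\[
\varphi_n(t,x)=\theta\Big(\frac{|x-y_n(t)|-\ell_n-\int_0^th_n}{\ell_n}\Big).
\]
It is supported in $\mathbb B(y_n(t),3\ell_n)$, and $\int\varphi_n(0)\hat\rho=m_n$. Suppose that
\begin{equation}\label{speed}
|B^N(t,x)-\dot y_n(t)|\le h_n(t)\qquad\text{for }x\in\mathbb B(y_n(t),3\ell_n)\text{ and a.e. }t\le t_{n-1}.
\end{equation}
Then $\partial_t\varphi_n+B^N\cdot\nabla\varphi_n\ge0$. So Lemma \ref{l:trap} gives \eqref{chain}, with a constant independent of $n$ and $N$.

We prove \eqref{speed} by downward induction on $n$. At times when the kernel is zero, $B^N$ and $\dot y_n$ both vanish. On $J_j$ with $j\ge n+2$, the bound follows from $|B^N|\le Cc_j$. On $J_{n\pm1}$ it follows from \eqref{quiet}. This settles the case $n=N+1$.

Now let $n\le N$, and assume \eqref{chain} for $n+1$. Let $t\in J_n$ and $x\in\mathbb B(y_n(t),3\ell_n)$. Only points $y\in\mathbb B(x_{n+1},2r_n)$ contribute to
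\[
B^N(t,x)=c_n\int U_n(x-y-z_n)\rho^N(t,y)\dd y .
\]
By \eqref{coarse} and the induction hypothesis, the ball
\[
\mathbb B'=\mathbb B(x_{n+1}+\iota_{n+1}L_{n+1}\mathsf e_{n+1},\,3\ell_{n+1})
\]
carries mass $m_{n+1}+O(\nu_n)$, and the rest of $\mathbb B(x_{n+1},2r_n)$ carries mass $O(\nu_n)$. Let $y\in\mathbb B'$. There are two cases.
\begin{itemize}
\item If $\iota_{n+1}=0$, then $x-y-z_n\in Q_n$. So $U_n(x-y-z_n)=\mathsf e_n$.
\item If $\iota_{n+1}=1$, then $|(x-y-z_n)\cdot\mathsf e_{n+1}|\ge L_{n+1}-6\ell_n=14\ell_n$. So $U_n(x-y-z_n)=0$.
\end{itemize}
Since $\iota_n=1-\iota_{n+1}$, in both cases
\[
B^N(t,x)=\iota_nc_nm_{n+1}\mathsf e_n+O(c_n\nu_n).
\]
This proves \eqref{speed}, and hence \eqref{chain}.

The total mass is $m=\frac43m_{n_0}$. The two balls $\mathbb B_\iota=\mathbb B(x_{n_0}+\iota L_{n_0}\mathsf e_{n_0},3\ell_{n_0})$, $\iota\in\{0,1\}$, are disjoint. Taking $n=n_0$ in \eqref{chain}, we obtain
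\begin{equation}\label{bit}
\PP\Big(\rho^N(t_{n_0})(\mathbb B_\iota)\ge\tfrac23m\Big)\ge\tfrac34,\qquad\text{where }\iota=1\text{ if and only if }N-n_0\text{ is even}.
\end{equation}

\textbf{Step 4. Tightness.} We show that every subsequence of $(\rho^N)$ has a further subsequence which is tight in $C([0,T];L^1)$.

We first consider small times. For smooth positive $\zeta$ and $f\ge0$,
\[
\|\sqrt f-\sqrt\zeta\|_2^2\le\mathcal H(f|\zeta):=\int\big(\Psi(f)-f\log\zeta+\zeta-1\big).
\]
By truncating and mollifying $\hat\rho$, we can make $\mathcal H(\hat\rho|\zeta)$ arbitrarily small. Let $o(1)$ denote a quantity tending to zero in probability as $s\to0$, uniformly in $N$. By \eqref{ito},
\[
\sup_{t\le s}\int\Psi(\rho^N(t))\le\int\Psi(\hat\rho)+o(1).
\]
By Lemma \ref{l:trap} with $\ell=1$ and $\delta=s^{1/4}$, applied to affine functions of $\log\zeta$,
\[
\sup_{t\le s}\Big|\int(\rho^N(t)-\hat\rho)\log\zeta\Big|=o(1).
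\]
Hence $\sup_{t\le s}\mathcal H(\rho^N(t)|\zeta)\le\mathcal H(\hat\rho|\zeta)+o(1)$, and so
\begin{equation}\label{small}
\sup_{t\le s}\|\rho^N(t)-\hat\rho\|_1=o(1).
\end{equation}

By \eqref{unif}, Fatou's lemma and a diagonal argument, there are a further subsequence and times $s\downarrow0$ such that $\sup_N\E I(\rho^N(s))<\infty$ for each of these $s$. Fix one such $s$. For large $N$, the kernel of $\rho^N$ on $[s,T]$ is $V$, which belongs to $L^\infty_tW^{1,\infty}_x$ there.

The set $\mathcal K_R=\{f\ge0:\|f\|_1=m,\ I(f)\le R\}$ is compact in $L^1$, and the entropy is bounded on it. Choose a finite $u_0$-net of $\mathcal K_R$, and solve \eqref{DK} on $[s,T]$ from each of its points. Let $b$ be the solution started from the point nearest to $\rho^N(s)$. This choice is $\mathcal F_s$-measurable, so $b$ is a solution. By \eqref{ito}, $\E\int_s^TI(b)\le C(R)$. Theorem \ref{t:stab}(i) on $[s,T]$ gives
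\[
\PP\Big(\sup_{[s,T]}\|\rho^N-b\|_1>\lambda u_0\Big)\le\frac{C(s)}R+\frac{C(s,R)}{\log\lambda}.
\]
Choose $R$ large, then $\lambda$ large, and then $u_0$ small. With high probability, $\rho^N$ is uniformly close on $[s,T]$ to one of finitely many continuous processes which do not depend on $N$. Together with \eqref{small}, this proves tightness.

\textbf{Step 5. Conclusion.} Choose tight subsequences along even $N$ and along odd $N'$, such that $(\rho^N,\rho^{N'},\beta)$ converges in law to some $(\rho,\rho',\beta)$. The truncated kernels converge to $V$ in $L^2_{t,x}$. By Lemma \ref{l:lim}, $\rho$ and $\rho'$ are solutions with kernel $V$ and initial datum $\hat\rho$, driven by the same noise.

The events in \eqref{bit} are closed, so the bounds pass to the limit. At time $t_{n_0}$, one of the two solutions has two thirds of its mass in $\mathbb B_0$ with probability at least $\frac34$. The other has two thirds of its mass in $\mathbb B_1$ with probability at least $\frac34$. These two properties exclude each other, so the laws of $\rho$ and $\rho'$ differ.
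\end{proof}

\end{document}
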